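\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\bJ}{\mathbf{J}}

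\title[Periodic points for analytic surface maps]{Periodic points for real-analytic area-preserving maps of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(M\) be a closed real-analytic surface with an analytic area form, and let \((c_n)\) be non-negative integers different from \(1\).
We construct a real-analytic area-preserving diffeomorphism of \(M\), of zero entropy, with exactly \(c_n\) isolated periodic orbits of minimal period \(n\) for every \(n\geq 2\).
In particular, the number of hyperbolic periodic orbits of an analytic surface map can exceed any given sequence at every period; this answers a question of Arnold in a form which was known for analytic maps only along a subsequence.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
Artin and Mazur \cite{AM65} proved that, for a dense set of smooth self-maps of a closed manifold, the number of isolated periodic points grows at most exponentially with the period.
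Their maps are real algebraic, and the bound comes from B\'ezout's theorem.
Arnold asked whether the number of periodic points can grow, along some subsequence of periods, faster than any prescribed sequence \cite[Problem 1989-2]{Arn04}.
Such growth is now known to be abundant in the smooth category; see \cite{Kal00,GTS07,Asa17,Ber21,GH26} and the references therein.
Windsor \cite{Win08} even showed that an arbitrary sequence counts the periodic orbits of some \(C^\infty\) diffeomorphism of the two-torus.

Real-analytic maps lie between these two categories, and less is known about them.
On an interval they obey an exponential bound, by the work of Martens, de Melo and van Strien \cite{MMS92}.
On the two-torus, Asaoka \cite[Theorem 1.1]{Asa17} answered Arnold's question: for any sequence \((\gamma_n)\), a dense subset of an open set of analytic Hamiltonian diffeomorphisms consists of maps with more than \(\gamma_n\) hyperbolic points of minimal period \(n\) for infinitely many \(n\).
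Each of these periods is chosen after the previous perturbation has been made, and nothing is asserted about the other periods.
This leaves open whether analyticity forces some universal bound at infinitely many periods, and more generally whether a theorem like Windsor's holds for analytic maps.
We study these two questions on surfaces.

Let \(M\) be a closed connected real-analytic surface of genus \(g\) with a real-analytic area form \(\Omega\).
For a diffeomorphism \(f\) of \(M\), we follow \cite{AM65} and denote by \(P_n(f)\) the number of isolated fixed points of \(f^n\).
An orbit of minimal period \(n\) is \textit{isolated} if its points are isolated among the fixed points of \(f^n\).
Our main theorem prescribes the number of such orbits at all periods simultaneously.

\begin{theorem}\label{t:main}
Let \((c_n)_{n\geq 1}\) be non-negative integers with \(c_n\neq 1\) for all \(n\).
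Then there is a real-analytic diffeomorphism \(f\) of \(M\), preserving \(\Omega\), with the following properties.
\begin{enumerate}
\item The isolated periodic orbits of \(f\) are \(2g+2\) distinguished fixed points and, for each \(n\geq 1\), exactly \(c_n\) further orbits of minimal period \(n\). Moreover,
\[
P_n(f)=2g+2+\sum_{d\mid n}d\,c_d\qquad\text{for all } n\geq 1.
\]
\item If \(c_n\) is even, then half of these \(c_n\) orbits are hyperbolic and half are elliptic.
\item The topological entropy of \(f\) is zero.
\end{enumerate}
\end{theorem}

Taking the \(c_n\) large and even, we can remove the subsequence from the answer to Arnold's question, in the lowest possible dimension.

\begin{corollary}\label{c:arnold}
For any sequence \((\gamma_n)\) of positive integers, there is a real-analytic area-preserving diffeomorphism of \(M\) with at least \(\gamma_n\) hyperbolic and at least \(\gamma_n\) elliptic orbits of minimal period \(n\), for every \(n\geq 1\).
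\end{corollary}

Recall that a sequence \((\varphi_n)\) of non-negative integers is \textit{realizable} if \(\varphi_n=\#\Fix(T^n)\) for some self-map \(T\) of a set (see \cite{PW01} and the survey \cite{BGW21}).

\begin{corollary}\label{c:realizable}
In each of the following statements, \(f\) can be chosen to be a real-analytic area-preserving diffeomorphism of \(M\) with zero entropy.
\begin{enumerate}
\item For any realizable sequence \((\varphi_n)\), there is \(f\) with \(P_n(f)=2\varphi_n+2g+2\) for all \(n\).
\item For any \(s\in[0,\infty]\), there is \(f\) with \(\lim_{n\to\infty}\frac1n\log P_n(f)=s\).
\item If \(M\) is the sphere, there is \(f\) with \(P_n(f)=4^n\) for all \(n\).
\end{enumerate}
\end{corollary}

\begin{remark}[Comparison with earlier results]\label{r:comparison}
Our maps also have circles of periodic points, which are not counted by \(P_n(f)\); Windsor's smooth maps have finitely many periodic points of each period.
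The value \(c_n=1\) is out of reach of our method, since the orbits of period \(n\) arise as the critical points of a function on a circle.
Finally, Asaoka's theorem is a density statement about maps all of whose periodic points are non-degenerate, and it is not contained in Corollary \ref{c:arnold}.
\end{remark}

\begin{remark}[Strategy towards the proofs]
We start from an integrable twist map and replace, for every \(n\), the circle of rotation number \(1/n\) by a chain of pendulum-like islands.
On a complex annulus around the resonance, such a chain is holomorphically conjugate to a twist map.
We glue the chains along these complex annuli.
This changes the complex structure of a fixed complex neighbourhood of the real surface, by an amount which can be made as small as we wish in the \(C^\infty\) topology.
Hence the resulting structure is smooth along the curve where the resonances accumulate, and the Newlander--Nirenberg theorem makes the glued map analytic there.

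The idea of obtaining analytic maps by deforming the complex structure, and then appealing to the uniqueness of real-analytic structures, is due to Berger \cite{Ber24a,Ber24b}, who introduced it for the Anosov--Katok method; see also \cite{Del26}.
Normal forms of the pendulum on a complex annulus, and their failure to extend across the resonance, play a central role in Krikorian's work \cite{Kri22}.
\end{remark}

\begin{remark}[Difficulties in the proofs]
There are two obstacles to inserting the islands one at a time.
First, an analytic perturbation at one resonance usually destroys all the other resonant circles, by an amount much larger than the perturbation which is allowed at the next step.
Second, area-preserving gluing requires the Hamiltonians on the two sides to be the same function of the action.
For a chain of islands, this function has a non-zero principal part in its Laurent expansion, and this part is felt at every other resonance.
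So we have to solve infinitely many coupled nonlinear matching conditions at once.
This is done in Proposition \ref{p:matching} and Subsection \ref{sub:matching}.
\end{remark}

Our construction does not decide the following questions.
\begin{problem}
Does Corollary \ref{c:arnold} hold with a map all of whose periodic points are non-degenerate? Can Theorem \ref{t:main} be extended to sequences with \(c_n=1\) for infinitely many \(n\)?
\end{problem}

Section \ref{s:pre} collects some standard tools.
We construct the islands in Section \ref{s:local}, and glue them in Section \ref{s:global}.
The following notation is used throughout.

\begin{notation}
We write \(\T=\R/\Z\) and
\[
\begin{gathered}
S_\rho=\{\theta\in\C/\Z : |\mathrm{Im}\,\theta|<\rho\},\qquad \Delta_\rho=\{x\in\C:|x|<\rho\},\\
\Delta_{\rho,\rho'}=\{\rho<|x|<\rho'\},\qquad \Delta^\rho=\{|x|>\rho\}\cup\{\infty\}.
\end{gathered}
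\]
A map is \textit{real} if it commutes with complex conjugation.
Spaces of holomorphic functions carry the topology of locally uniform convergence.
The Hamiltonian vector field of \(F\) for the form \(d\theta\wedge dx\) is \(X_F=\partial_xF\,\partial_\theta-\partial_\theta F\,\partial_x\), and its flow is \(\Phi^F_t\).
We put \(R_n(\theta,x)=(\theta+1/n,x)\).
\end{notation}

\section{Preliminary}\label{s:pre}
We shall use two classical theorems.
The Newlander--Nirenberg theorem \cite{NN57} states that a \(C^\infty\) almost complex structure with vanishing Nijenhuis tensor is induced by a complex atlas with \(C^\infty\) charts.
By the embedding theorem of Morrey and Grauert \cite{Mor58,Gra58}, smooth functions on a closed real-analytic manifold, and smooth maps between two such manifolds, are \(C^2\)-limits of analytic ones.

Recall also that the fixed set of an anti-holomorphic involution of a complex surface is a real-analytic surface, if it is not empty.
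Holomorphic maps and forms which are compatible with the involution restrict to real-analytic maps and forms on it.
The next lemma allows us to change the analytic structure of \(M\) (cf.~\cite{KL00}).

\begin{lemma}\label{l:moser}
Let \(\widetilde M\) be a real-analytic surface which is smoothly diffeomorphic to \(M\), and \(\widetilde\Omega\) an analytic area form on it.
Then there is an analytic diffeomorphism \(\phi\colon M\to\widetilde M\) such that \(\phi^*\widetilde\Omega\) is a constant multiple of \(\Omega\).
\end{lemma}
\begin{proof}
By approximation, there is an analytic diffeomorphism between the two surfaces.
So we may assume that \(\widetilde M=M\) and, after multiplying \(\widetilde\Omega\) by a constant, that \(\int\widetilde\Omega=\int\Omega\).
For an analytic Riemannian metric, write \(\widetilde\Omega-\Omega=d(*dv)\).
The function \(v\) solves a Poisson equation with analytic data, hence is analytic.
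Moser's time-dependent vector field \cite{Mos65}, built from the primitive \(*dv\), is therefore analytic, and its time-one map has the required property.
\end{proof}

\begin{lemma}\label{l:inverse}
Let \(\phi\) be holomorphic on an open set \(U\subseteq\C\), with \(|\phi-\id|\leq\tau\) for some \(\tau>0\).
If \(z\in U\) is at distance more than \(2\tau\) from \(\partial U\), then the equation \(\phi(x)=z\) has exactly one solution in \(U\).
It satisfies \(|x-z|\leq\tau\) and \(\phi'(x)\neq0\), and it depends holomorphically on \(z\).
\end{lemma}
\begin{proof}
Every solution is within \(\tau\) of \(z\). Apply Rouch\'e's theorem on the circle \(|x-z|=2\tau\).
\end{proof}

\begin{lemma}\label{l:isolated}
Let \(\Phi_t\) be the local flow of a real-analytic planar vector field with an isolated zero \(p\), and let \(T>0\).
Then either \(p\) is an isolated fixed point of \(\Phi_T\), or \(\Phi_T=\id\) near \(p\).
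\end{lemma}
\begin{proof}
Suppose that fixed points \(q_j\neq p\) of \(\Phi_T\) converge to \(p\).
For large \(j\), their orbits are Jordan curves in \(\Fix(\Phi_T)\) which shrink to \(p\).
Each of them surrounds a zero of the vector field, and this zero must be \(p\).
Hence every line through \(p\) meets \(\Fix(\Phi_T)\) in a set accumulating at \(p\).
The identity theorem on these lines shows that \(\Phi_T=\id\) on a disc centred at \(p\).
\end{proof}

\begin{lemma}\label{l:potential}
For \(n\geq1\) and \(c\geq2\), there is a real trigonometric polynomial \(V(\theta)\), invariant under \(\theta\mapsto\theta+1/n\), with exactly \(nc\) critical points on \(\T\).
If \(c\) is even, half of them are non-degenerate maxima and half are non-degenerate minima.
\end{lemma}
\begin{proof}
Put \(\phi=2\pi n\theta\).
For \(c=2m\), take \(V=\cos m\phi\).
For \(c=2m+1\), take \(V\) with
\[
\frac{dV}{d\phi}=\cos m\phi-\cos(m+1)\phi=2\sin\frac{\phi}{2}\,\sin\frac{(2m+1)\phi}{2}.
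\]
The zeros of this function are the multiples of \(2\pi/(2m+1)\).
\end{proof}

\section{Islands with a prescribed normal form}\label{s:local}
In this section, we fix \(n\geq1\) and a real trigonometric polynomial \(V\), possibly zero, which is invariant under \(\theta\mapsto\theta+1/n\).
We look for a Hamiltonian of the form \(y^2+\eps V(\theta)\) whose expression in terms of the action has a prescribed regular part.

\begin{definition}
Let \(\delta>0\) be a small absolute constant, whose size is fixed by the two proofs below, and let \(0<\eta\leq\delta\).
\begin{enumerate}
\item \(\sH\) is the set of real holomorphic functions \(h\) on \(\Delta_{15}\) with \(h(0)=0\) and \(|h(x)-x^2|\leq\delta\).
\item \(\sG(\eta)\) is the set of real holomorphic functions \(G\) on \(\Delta^1\) with \(|G(\infty)|\leq\delta\) and \(|G-G(\infty)|\leq\eta\).
\end{enumerate}
Both sets are convex, and they are compact by Montel's theorem.
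\end{definition}

The constants implicit in \(O(\delta)\) are absolute.
We write \(o(1)\) for a quantity which tends to \(0\) with \(\eps\), uniformly in \((h,G)\in\sH\times\sG(\eta)\) and on the indicated domain.
Accordingly, ``\(\eps\) small'' refers to a bound which does not depend on \((h,G)\).

For small \(\eps>0\), the function
\[
\sigma(K)\coloneqq\int_0^1\Big(1-\frac{\eps V(\theta)}{K^2}\Big)^{1/2}d\theta
\]
is real, even and holomorphic on \(\Delta^{1/4}\), and \(\sigma=1+o(1)\) there.
We always assume \(|\sigma-1|\leq\delta\).
For a holomorphic function \(\phi\) on an annulus centred at \(0\) and contained in \(\Delta^{1/4}\), we define
\[
T\phi\coloneqq\phi_{\mathrm{even}}+\sigma\,\phi_{\mathrm{odd}}.
\]
This operator has the inverse \(\phi\mapsto\phi_{\mathrm{even}}+\phi_{\mathrm{odd}}/\sigma\), and it preserves the class of functions which are holomorphic near \(\infty\) and vanish at \(\infty\).
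We shall see that \(T\kappa(K)\) is the action of the curve of energy \(K^2\) in a model built from \(\kappa\).
The following proposition turns the matching condition into a fixed point equation.

\begin{proposition}\label{p:matching}
For \(\eps\) small, there is a continuous map \(\Lambda\colon\sH\times\sG(\eta)\to\sG(\eta)\) with the following property.
If \(\Lambda(h,G)=G\) and \(F\coloneqq h+G\), then there is a real holomorphic function \(\kappa\) on \(\Delta_{14}\), with \(\kappa(K)=K+O(\delta)\) on \(\Delta_{13}\), such that
\[
T\kappa(K)=K+O(\delta)\quad\text{and}\quad F(T\kappa(K))=K^2\qquad\text{on }\Delta_{2,14}.
\]
\end{proposition}

\begin{proof}
Take any \((h,G)\) and put \(F=h+G\).
Then \(|F-x^2|\leq3\delta\) on \(\Delta_{1,15}\), so that
\[
k(x)\coloneqq x\,\big(F(x)/x^2\big)^{1/2}=x+O(\delta).
\]
By Lemma \ref{l:inverse}, \(k\) has an inverse \(\alpha\) on \(\Delta_{2,14}\), with \(\alpha(K)=K+O(\delta)\) and \(F(\alpha(K))=K^2\).
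Split the Laurent series of \(T^{-1}\alpha\) as
\[
T^{-1}\alpha=\kappa+\nu,
\]
where \(\kappa\) is holomorphic on \(\Delta_{14}\), and \(\nu\) is holomorphic on \(\Delta^2\) with \(\nu(\infty)=0\).
Since \(T^{-1}\alpha=K+O(\delta)\), Cauchy's formula gives \(\kappa=K+O(\delta)\) on \(\Delta_{13}\).
The function \(\alpha_1\coloneqq T\kappa\) is holomorphic on \(\Delta_{1/4,14}\), and it equals \(K+O(\delta)\) on \(\Delta_{1/4,13}\).
So it has an inverse \(k_1\) on \(\Delta_{1/2,12}\).
We define \(\Lambda(h,G)\) as the sum of the terms of non-positive degree in the Laurent series of \(k_1^2\).
This function is real and holomorphic on \(\Delta^{1/2}\), and every step of its construction is continuous in \((h,G)\).

Let us check that \(\Lambda(h,G)\in\sG(\eta)\).
The function \(\kappa\) has an inverse \(\kappa^{-1}\) on the whole disc \(\Delta_{12}\), and \(\kappa^{-1}(0)=O(\delta)\).
We choose \(\delta\) so that \(|\kappa^{-1}(0)|^2\leq\delta/2\).
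As \(\alpha_1=\kappa+o(1)\) on \(\Delta_{1/4,13}\), we have \(k_1=\kappa^{-1}+o(1)\) on the circle \(|x|=3/4\).
Cauchy's formula on this circle yields
\[
\Lambda(h,G)=\kappa^{-1}(0)^2+o(1)\qquad\text{on }\Delta^1,
\]
which is what we need.

Assume now that \(\Lambda(h,G)=G\).
It suffices to prove that \(\alpha=\alpha_1\).
Since \(h(0)=0\), the Laurent series of \(p\coloneqq F-k_1^2\) on \(\Delta_{1,12}\) has only terms of positive degree.
Thus \(p\) is holomorphic on \(\Delta_{12}\), and \(p(0)=0\).
On the other hand, \(D\coloneqq\alpha-\alpha_1=T\nu\) is holomorphic on \(\Delta^2\), and \(D(\infty)=0\).
For \(K\in\Delta_{3,11}\), we have \(k_1(\alpha_1(K))=K\), and hence
\begin{equation}\label{eq:winding}
p(\alpha_1(K))=F(\alpha_1(K))-F(\alpha(K))=-w(K)D(K),
\end{equation}
where
\[
w(K)=\int_0^1F'\big((1-t)\alpha(K)+t\alpha_1(K)\big)\,dt=2K+O(\delta).
\]
Suppose that \(D\not\equiv0\), and choose a circle \(|K|=\rho\), with \(4<\rho<5\), containing no zero of \(D\).
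Along this circle, \(w\) has winding number \(1\), and \(D\) has winding number at most \(-1\) because it vanishes at \(\infty\).
So the right-hand side of \eqref{eq:winding} has non-positive winding number.
But \(\alpha_1\) maps the circle to a positively oriented Jordan curve around \(0\).
By the argument principle, the winding number of the left-hand side is the number of zeros of \(p\) inside this curve, which is at least \(1\).
This contradiction shows that \(D\equiv0\).
\end{proof}

We can now construct the islands and their action-angle coordinates.

\begin{proposition}\label{p:island}
Let \(\eps\) be small, and suppose that \(\Lambda(h,G)=G\).
Put \(F=h+G\).
Then there are a real holomorphic function \(E\) on \(S_1\times\Delta_{11}\) and a real holomorphic map \(\Psi\colon S_{3/4}\times\Delta_{4,10}\to S_1\times\Delta_{11}\) with the following properties.
\begin{enumerate}
\item We have \(E=Y^2+\eps V(\theta)\), where \(Y\) is real, holomorphic and \(R_n\)-invariant, \(Y(\theta,x)=x+O(\delta)\) and \(\partial_xY\neq0\).
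On \(S_{3/4}\times\Delta_{10}\), we have \(|\partial_xY|\leq2\) and \(|\partial_\theta E|,|\partial_xE|\leq25\).
\item The map \(\Psi\) preserves \(d\theta\wedge dx\), commutes with \(R_n\), and satisfies \(E(\Psi(\theta,x))=F(x)\).
\item The difference \(\Psi-\id\) and each of its derivatives are \(o(1)\).
\end{enumerate}
\end{proposition}

\begin{proof}
Write the function \(\kappa\) of Proposition \ref{p:matching} as \(\kappa(K)=\kappa_0(K^2)+K\kappa_1(K^2)\).
The functions \(\kappa_0,\kappa_1\) and their first derivatives are bounded on \(\Delta_{160}\) by an absolute constant.
On \(S_1\times\Delta_{12}\), define
\[
\xi(\theta,y)\coloneqq\kappa_0\big(y^2+\eps V(\theta)\big)+y\,\kappa_1\big(y^2+\eps V(\theta)\big).
\]
Then \(\xi=\kappa(y)+o(1)=y+O(\delta)\).
By Lemma \ref{l:inverse} and the implicit function theorem, the equation \(\xi(\theta,y)=x\) has a unique solution \(y=Y(\theta,x)\), which is holomorphic on \(S_1\times\Delta_{11}\).
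We put \(E=Y^2+\eps V\).
Cauchy's estimates for \(Y-x\) give (1).

Let \(x\in\Delta_{3,21/2}\), and let \(K=k(x)\) be as in the previous proof, so that \(K^2=F(x)\) and \(T\kappa(K)=x\).
The choice \(y=K(1-\eps V(\theta)/K^2)^{1/2}\) gives \(y^2+\eps V=K^2\).
Hence the function
\[
v(\theta,x)\coloneqq\xi(\theta,y)=\kappa_0(K^2)+K\kappa_1(K^2)\Big(1-\frac{\eps V(\theta)}{K^2}\Big)^{1/2}
\]
satisfies
\begin{equation}\label{eq:HJ}
E(\theta,v(\theta,x))=F(x)\qquad\text{and}\qquad\int_0^1v(\theta,x)\,d\theta=T\kappa(K)=x.
\end{equation}
It follows that
\[
W(\theta,x)\coloneqq\int_0^\theta\big(v(s,x)-x\big)\,ds
\]
is a real, holomorphic and \(R_n\)-invariant function on \(S_1\times\Delta_{3,21/2}\).
Moreover, \(W=o(1)\), since
\[
v-x=K\kappa_1(K^2)\big[(1-\eps V/K^2)^{1/2}-\sigma(K)\big].
\]
Therefore the formula
\[
\Psi(\theta+\partial_xW,\;x)=(\theta,\;x+\partial_\theta W)
\]
defines a holomorphic map \(\Psi=\id+o(1)\) on a fixed neighbourhood of the closure of \(S_{3/4}\times\Delta_{4,10}\).
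This gives (3), by Cauchy's estimates.
The map \(\Psi\) is real and commutes with \(R_n\).
It preserves \(d\theta\wedge dx\), because
\[
d(\theta+\partial_xW)\wedge dx=(1+\partial_\theta\partial_xW)\,d\theta\wedge dx=d\theta\wedge d(x+\partial_\theta W).
\]
Finally, \(x+\partial_\theta W=v\), so that \(E\circ\Psi=F\) by \eqref{eq:HJ}.
\end{proof}

\section{Proofs of Theorem \ref{t:main} and its corollaries}\label{s:global}
In Subsection \ref{sub:matching}, we find a twist map which matches all the islands at once.
In Subsection \ref{sub:gluing}, we glue them together, and in Subsection \ref{sub:proofs} we count the periodic points of the resulting map.
Fix \((c_n)\) as in Theorem \ref{t:main}.
Let \(V_n\) be given by Lemma \ref{l:potential} with \(c=c_n\) if \(c_n\geq2\), and put \(V_n=0\) if \(c_n=0\).

\subsection{Simultaneous matching}\label{sub:matching}
By approximation, \(M\) carries an analytic Morse function \(H\) with \(2g+2\) critical points and a single maximum.
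Its levels just below the maximum are circles, and we normalize \(H\) so that \(H^{-1}(0)\) is one of them.
Take analytic action-angle coordinates \((\theta,A)\in\T\times(-a,a)\) on an annulus \(\mathcal A\) which is a union of levels of \(H\).
Thus
\[
\Omega=d\theta\wedge dA,\qquad H=\chi(A),\qquad\chi(0)=0,\qquad\chi'>0.
\]
After decreasing \(a\), the function \(\chi\) is analytic near \([-a,a]\), with \(\chi'>0\) and \((\chi^2)''>0\) there.
Fix \(N>0\) so large that \(\omega_0\coloneqq(N\chi^2)'\) satisfies \(\omega_0(a)>1\).
Then fix a rectangle \(B=\{|\mathrm{Re}\,A|<a,\ |\mathrm{Im}\,A|<b\}\) so thin that \(\chi\) is holomorphic and injective near \(\overline B\), and \(|\mathrm{Im}\,\omega_0|\leq1/4\) on \(B\).

Define \(A_n\in(0,a)\) by \(\omega_0(A_n)=1/n\), and put \(\lambda_n=\omega_0'(A_n)/2\).
The three sequences \(\lambda_n\), \(nA_n\) and \(n^2(A_n-A_{n+1})\) lie between two positive constants.
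For \(r>0\), put
\[
r_n=\frac{r}{n^2},\qquad x_n=\frac{A-A_n}{r_n},\qquad D_n(\rho)=\{|x_n|<\rho\},\qquad\tau_n=\lambda_nr_n.
\]
We fix \(r\) so small that the closed discs \(\overline{D}_n(17)\) are pairwise disjoint and contained in \(B\setminus\{0\}\), that \(\tau_n\leq1/250\), and that
\begin{equation}\label{eq:taylor}
\Big|N\chi(A)^2-N\chi(A_n)^2-\frac{A-A_n}{n}-\lambda_nr_n^2x_n^2\Big|\leq\frac{\delta}{2}\lambda_nr_n^2\qquad\text{on }D_n(15).
\end{equation}
The last condition can be achieved because the left-hand side is at most a constant times \(r_n^3\).

We now transport a principal part \(G\in\sG(\eta)\) to the whole plane of the variable \(t=\chi(A)\), so that it becomes small near \(t=0\).
For \(1<|x_n|<17\), define \(\Gamma_n[G]\) by
\[
\Gamma_n[G](\chi(A))\coloneqq\lambda_nr_n^2\big(G(x_n)-G(\infty)\big).
\]
For \(t\notin\chi(\overline{D}_n(2))\), put
\[
u_n[G](t)\coloneqq\frac{t^4}{2\pi i}\oint_{\chi(\partial D_n(2))}\frac{\Gamma_n[G](s)}{s^4(t-s)}\,ds.
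\]
This is a real holomorphic function.
By Cauchy's formula on an annulus, we have for \(2<|x_n|<16\)
\[
\Gamma_n[G](t)-u_n[G](t)=\frac{t^4}{2\pi i}\oint_{\chi(\partial D_n(16))}\frac{\Gamma_n[G](s)}{s^4(s-t)}\,ds,
\]
so this difference extends holomorphically to \(\chi(D_n(16))\).
Both integrals depend continuously on \(G\), and there is a constant \(C_n\), independent of \(\eta\) and \(G\), such that
\begin{equation}\label{eq:cauchy}
\begin{aligned}
|u_n[G](t)|+|t\,u_n[G]'(t)|&\leq C_n\eta|t|^4&&\text{for }t\notin\chi(D_n(3)),\\
|u_n[G](t)-\Gamma_n[G](t)|&\leq C_n\eta&&\text{for }t\in\chi(D_n(15)).
\end{aligned}
\end{equation}

Choose \(0<\eta_n\leq\delta\) with \(C_n\eta_n\leq\delta\lambda_nr_n^2/8\), and with \(\sum_nC_n\eta_n\) sufficiently small.
For \(\mathbf G=(G_n)\) in the compact convex set \(\mathscr K\coloneqq\prod_n\sG(\eta_n)\), define
\[
u(t)\coloneqq Nt^2+\sum_{m\geq1}u_m[G_m](t),\qquad\omega\coloneqq(u\circ\chi)'.
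\]
The series converges normally, and \(u\) is holomorphic outside the compact set \(\{0\}\cup\bigcup_m\chi(\overline{D}_m(3))\).
Note that on \(D_n(15)\), the function \(|\chi|^4\) is bounded by \(r_n^2\) times a constant independent of \(n\).
So by \eqref{eq:cauchy}, if \(\sum_nC_n\eta_n\) is small enough, the following hold for all \(\mathbf G\in\mathscr K\).
\begin{enumerate}
\item[(a)] The function \(q_n\coloneqq\big(u_n[G_n]-\Gamma_n[G_n]+\sum_{m\neq n}u_m[G_m]\big)\circ\chi\) is holomorphic on \(D_n(15)\), and \(|q_n|\leq\delta\lambda_nr_n^2/4\) there.
\item[(b)] The derivative \(u'\) does not vanish at the critical values of \(H\).
\item[(c)] We have \(|\omega-\omega_0|\leq\min(1/4,|A|^3)\) on \(B\setminus\big(\{0\}\cup\bigcup_m\overline{D}_m(3)\big)\).
\end{enumerate}
For \(3<|x_n|<15\), we can therefore write
\begin{equation}\label{eq:ambient}
u(\chi(A))=e_n+\frac{A-A_n}{n}+\lambda_nr_n^2\big(h_n(x_n)+G_n(x_n)\big),
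\end{equation}
where \(e_n\in\R\), and \(h_n\) is real and holomorphic on \(\Delta_{15}\) with \(h_n(0)=0\).
By \eqref{eq:taylor} and (a), we have \(|h_n-x^2|\leq\delta/2+2\cdot\delta/4\).
Thus \(h_n=h_n(\mathbf G)\) belongs to \(\sH\), and it depends continuously on \(\mathbf G\).

For each \(n\), choose \(\eps_n>0\) so small that Propositions \ref{p:matching} and \ref{p:island} apply to \((n,V_n,\eta_n)\), and denote by \(\Lambda_n\) the corresponding map.
We shall impose finitely many further smallness conditions on each \(\eps_n\).
Since the estimates of Section \ref{s:local} are uniform in \((h,G)\), these conditions do not involve \(\mathbf G\), and we may assume that they hold from now on.
By the Schauder--Tychonoff theorem, the continuous map
\[
\mathscr K\to\mathscr K,\qquad\mathbf G\mapsto\big(\Lambda_n(h_n(\mathbf G),G_n)\big)_{n\geq1},
\]
has a fixed point.
We keep this fixed point for the rest of the paper.
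We put \(F_n=h_n+G_n\), and denote by \(E_n\), \(Y_n\) and \(\Psi_n\) the objects given by Proposition \ref{p:island}.
Differentiating \eqref{eq:ambient}, we obtain
\begin{equation}\label{eq:frequency}
\omega(A)=\frac1n+\tau_nF_n'(x_n)\qquad\text{for }3<|x_n|<15.
\end{equation}

\subsection{Gluing}\label{sub:gluing}
Put \(Z=S_{3/4}\times B\) and \(Z'=S_{1/4}\times B\), and let \(\bJ_0\) be the standard complex structure.
We identify \(D_n(\rho)\) with \(\Delta_\rho\) by means of \(x=x_n\).
Fix a smooth function \(\beta\colon\R\to[0,1]\) which equals \(0\) on \((-\infty,5]\) and \(1\) on \([6,\infty)\).
On \(S_{3/4}\times\Delta_{10}\), define the smooth real map
\[
\Pi_n\coloneqq\id+\beta(|x|)\,(\Psi_n-\id).
\]
By Proposition \ref{p:island} (3), it tends to the identity with all derivatives as \(\eps_n\to0\).
So we may assume that \(|\Pi_n-\id|\leq2^{-n}/10\), and that \(\Pi_n\) is a diffeomorphism onto an open set containing \(S_{1/2}\times\Delta_{19/2}\).

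Define an almost complex structure \(\bJ\) and a \(2\)-form \(\widetilde\Omega\) on \(Z\) by
\[
(\bJ,\widetilde\Omega)\coloneqq
\begin{cases}
\big(\Pi_n^*\bJ_0,\ r_n\,\Pi_n^*(d\theta\wedge dx)\big)&\text{on }S_{3/4}\times D_n(10),\ n\geq1,\\
\big(\bJ_0,\ d\theta\wedge dA\big)&\text{elsewhere}.
\end{cases}
\]

\begin{lemma}\label{l:structure}
If each \(\eps_n\) is small enough, then \((Z,\bJ)\) is a complex surface and \(\widetilde\Omega\) is a nowhere vanishing holomorphic \(2\)-form on it.
The conjugation \((\theta,A)\mapsto(\bar\theta,\bar A)\) is anti-holomorphic and takes \(\widetilde\Omega\) to its conjugate.
The set \(C\coloneqq\{A=0\}\) is a complex curve.
\end{lemma}
\begin{proof}
The map \(\Pi_n\) is holomorphic and preserves \(d\theta\wedge dx\) where \(|x|<5\) or \(|x|>6\).
So \((\bJ,\widetilde\Omega)\) differs from \((\bJ_0,d\theta\wedge dA)\) only on the shells \(5\leq|x_n|\leq6\).
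We choose \(\eps_n\) so small that the difference on the \(n\)-th shell has \(C^n\) norm at most \(2^{-n}\) in the coordinates \((\theta,A)\).
Then \(\bJ\) and \(\widetilde\Omega\) are \(C^\infty\) on \(Z\).

Near every point of \(Z\setminus C\), the pair \((\bJ,\widetilde\Omega)\) is a pullback of a standard pair.
Hence the Nijenhuis tensor of \(\bJ\) vanishes on \(Z\setminus C\), and \(\widetilde\Omega\) is closed and of type \((2,0)\) there.
By continuity, the same holds on \(Z\).
So \(\bJ\) is a complex structure by the Newlander--Nirenberg theorem, and \(\widetilde\Omega\) is holomorphic.
The remaining assertions hold because each \(\Pi_n\) is a real diffeomorphism, and because \((\bJ,\widetilde\Omega)=(\bJ_0,d\theta\wedge dA)\) at the points of \(C\).
\end{proof}

Setting \(\omega(0)=0\), we define a map \(f\colon Z'\to Z\) by
\begin{equation}\label{eq:f}
f\coloneqq
\begin{cases}
(\theta,A)\mapsto(\theta+\omega(A),A)&\text{for }A\notin\bigcup_n\overline{D}_n(7),\\[2pt]
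\Pi_n^{-1}\circ R_n\circ\Phi^{E_n}_{\tau_n}\circ\Pi_n&\text{on }S_{1/4}\times D_n(9),\ n\geq1.
\end{cases}
\end{equation}

\begin{lemma}\label{l:map}
The map \(f\) is well defined, real and holomorphic for \(\bJ\), and it preserves \(\widetilde\Omega\).
\end{lemma}
\begin{proof}
The first formula takes values in \(Z\), since \(|\mathrm{Im}\,\omega|\leq1/2\) by (c).
In the second one, each of \(\Pi_n\) and \(\Phi^{E_n}_{\tau_n}\) changes the coordinates \((\theta,x)\) by at most \(1/10\), because \(25\tau_n\leq1/10\).
So \(\Pi_n^{-1}\) is applied to a point of \(S_{1/2}\times\Delta_{19/2}\).

For \(7<|x_n|<9\), the first formula equals \(R_n\circ\Phi^{F_n}_{\tau_n}\) by \eqref{eq:frequency}.
As \(F_n'=2x+O(\delta)\), the trajectories involved stay in \(S_{1/2}\times\Delta_{7,9}\), where \(\Pi_n=\Psi_n\).
By Proposition \ref{p:island} (2), the map \(\Psi_n\) carries \(X_{F_n}\) to \(X_{E_n}\) and commutes with \(R_n\).
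Hence the two formulas agree where both apply.

It is clear from \eqref{eq:f} that \(f\) is real, and that on \(Z'\setminus C\) it is holomorphic for \(\bJ\) and preserves \(\widetilde\Omega\).
We claim that \(f\) is continuous along \(C\), where it is the identity.
Indeed, in the first formula \(\omega(A)\to0\) as \(A\to0\), by (c).
In the second one, \(\theta\) changes by at most \(1/n+25\tau_n+2^{-n}\) and \(A\) by at most \(r_n\), and these bounds tend to \(0\) as \(n\to\infty\).
Since \(C\) is a complex curve, Riemann's extension theorem shows that \(f\) is holomorphic on \(Z'\).
It then preserves \(\widetilde\Omega\) everywhere.
\end{proof}

The fixed set of the conjugation in \(Z\) is the annulus \(\mathcal A=\T\times(-a,a)\).
It inherits from \(\bJ\) a real-analytic structure, compatible with its smooth structure, for which \(f\) and \(\widetilde\Omega\) are analytic.
Near the two ends of \(\mathcal A\), this is the original analytic structure, \(\widetilde\Omega\) equals \(\Omega\), and \(f\) is the time-one map of the Hamiltonian \(u\circ H\).
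The function \(u\circ H\) is analytic near \(M\setminus\mathcal A\), because the real singularities of \(u\) form a compact subset of \(\chi((-a,a))\).
So we may extend the analytic structure, the form and the map by these same data outside \(\mathcal A\).

We obtain a real-analytic surface \(\widetilde M\) with underlying smooth surface \(M\), an analytic area form \(\widetilde\Omega\), and an analytic map \(f\colon\widetilde M\to\widetilde M\) with \(f^*\widetilde\Omega=\widetilde\Omega\).
This map is a covering of degree one, hence a diffeomorphism.

\subsection{Proofs of the statements}\label{sub:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:moser}, it is enough to verify (1)--(3) for the map \(f\) of \(\widetilde M\) constructed above.
Let
\[
Q_n\coloneqq\{p\in\mathcal A:\ |x_n(p)|<9,\ E_n(\Pi_n(p))<64\}.
\]
By Proposition \ref{p:island} (1), this set contains \(\{|x_n|\leq15/2\}\cap\mathcal A\) and is contained in \(\{|x_n|<17/2\}\).
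The map \(\Pi_n\) conjugates \(f|_{Q_n}\) to \(R_n\circ\Phi^{E_n}_{\tau_n}\) on the real annulus \(\{E_n<64\}\).
In particular, \(f(Q_n)=Q_n\).
Since \(E_n\circ\Pi_n=F_n(x_n)\) for \(7<|x_n|<9\), the complement \(Q\) of \(\bigcup_nQ_n\) is a union of levels of \(H\).
On each of these levels, \(f\) is a time-\(t\) map of the flow of \(H\), with \(t=u'(H)\) if \(H\neq0\) and \(t=0\) if \(H=0\).

We first prove (1).
Let \(p\) be a fixed point of \(f^\ell\).
If \(p\in Q\) and \(dH(p)\neq0\), then the orbit of \(p\) under the flow of \(H\) is a curve of fixed points of \(f^\ell\).
The same argument applies to \(p\in Q_n\) when \(\Pi_n(p)\) is not a critical point of \(E_n\), because the flow of \(E_n\) commutes with \(R_n\).
So an isolated fixed point of \(f^\ell\) comes from a critical point of \(H\) or of some \(E_n\).

The \(2g+2\) critical points of \(H\) are fixed by \(f\); these are the distinguished fixed points.
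As \((\theta,Y_n)\) are coordinates, the real critical set of \(E_n\) is \(\{Y_n=0,\ V_n'=0\}\), and \(f\) acts on it as \(R_n\).
If \(c_n=0\), it is a circle of points of minimal period \(n\), none of which is isolated.
Otherwise, it consists of \(nc_n\) points, which form \(c_n\) orbits of minimal period \(n\).

Let \(p\) be a distinguished fixed point or a point of one of these \(c_n\) orbits, and let \(\ell\) be a multiple of its minimal period.
Near \(p\), the map \(f^\ell\) is a positive time map of an analytic vector field with an isolated zero; for the distinguished points, this uses (b).
If \(p\) were not isolated in \(\Fix(f^\ell)\), Lemma \ref{l:isolated} and the identity theorem would give \(f^\ell=\id\) on \(\widetilde M\).
This is impossible: by (c), the rotation number \(\omega(A)\) is not constant on \((-a,0)\), so it takes irrational values.
Assertion (1) follows.

Next, assume that \(c_n\) is even and positive.
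At a critical point of \(E_n\), the Hessian determinant in the coordinates \((\theta,x)\) is
\[
\mathfrak d=2\eps_nV_n''(\theta)\,(\partial_xY_n)^2,
\]
and the eigenvalues of \(Df^n\) are \(\exp(\pm n\tau_n\sqrt{-\mathfrak d})\).
At a maximum of \(V_n\), we have \(\mathfrak d<0\) and the orbit is hyperbolic.
At a minimum, we have \(0<\mathfrak d\leq8\eps_n\max_{\T}|V_n''|\).
For \(\eps_n\) small, this gives \(0<n\tau_n\sqrt{\mathfrak d}<\pi\), and the orbit is elliptic.
This proves (2).

Finally, an ergodic invariant measure is carried by a single level of \(H\) in \(Q\), or by a single level of \(E_n\circ\Pi_n\) in some \(Q_n\).
Such a level is an invariant compact analytic set of dimension at most one, hence a finite graph.
Homeomorphisms of finite graphs have zero entropy, and (3) follows from the variational principle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:arnold}]
Apply Theorem \ref{t:main} with \(c_n=2\gamma_n\).
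\end{proof}

\begin{proof}[Proof of Corollary \ref{c:realizable}]
For (1), write \(\varphi_n=\sum_{d\mid n}d\,o_d\), where \(o_d\) is the number of orbits of length \(d\) of a map realizing \((\varphi_n)\), and take \(c_n=2o_n\).
For (2) with \(s<\infty\), take \(c_n=2\lceil e^{sn}\rceil\), so that
\[
e^{sn}\leq P_n(f)\leq2g+2+4n^2e^{sn}.
\]
For \(s=\infty\), take \(c_n=2n^n\).
For (3), take \(c_1=2\), and for \(n\geq2\) let \(c_n\) be the number of orbits of length \(n\) of the full shift on four symbols.
These numbers are at least \(2\), and \(2+\sum_{d\mid n}d\,c_d=4^n\).
\end{proof}

\end{document}
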